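# A short proof of Parrish's perturbation theorem for ergodic averages in Orlicz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parrish proved that a universally $L^1$-good sequence of density zero can be perturbed so that it stays good for a prescribed Orlicz class $L\phi(L)$ but becomes $\infty$-sweeping out in $L^1$. We give a short proof, in which one pointwise inequality replaces his extrapolation theorem, square function and $L^p$ estimates. Beyond basic measure theory, we use only Rokhlin's lemma. With other parameters, the same construction gives, for each doubling $\phi$, a single sequence that is good for $L\phi(L)$ and bad for every larger Orlicz space. This recovers Parrish's other two results and answers a question of his in the doubling case.

## 1. Introduction

### Definitions

A *system* is an aperiodic measure-preserving map $T$ of a standard probability space $(X,\mu)$. It need not be ergodic or invertible.

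We identify an increasing sequence of positive integers with its set of terms $S$, and write
$$
S(N)=S\cap[1,N],\qquad A_N^Sf=\frac1{|S(N)|}\sum_{m\in S(N)}f\circ T^m .
$$

Let $\mathcal F$ be a class of functions.

* $S$ is *universally $\mathcal F$-good* if, in every system, $A_N^Sf$ converges a.e. for every $f\in\mathcal F$.
* $S$ is *universally $\infty$-sweeping out in $\mathcal F$* if, in every system, some $f\in\mathcal F$ has $\sup_N A_N^Sf=\infty$ a.e.
* $\Delta$ is a *perturbation* of $S$ if $|(\Delta\,\triangle\,S)(N)|/|S(N)|\to0$.

For a Borel function $\Psi:[0,\infty)\to[0,\infty)$, let $\Psi(L)$ be the class of $f$ with $\int\Psi(|f|)\,d\mu<\infty$. When $\Psi(y)=y\phi(y)$ we write $L\phi(L)$.

The main theorem of Parrish [6, Theorem 2] is the following. (We use the numbering of the arXiv version.)

**Theorem A.** *Let $\phi:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. Let $S$ be a universally $L^1$-good sequence of density zero. Then $S$ has a perturbation $\Delta\supset S$ that is universally $L\phi(L)$-good and universally $\infty$-sweeping out in $L^1$.*

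### Previous work

Bellow and Losert [3] constructed universally $L^1$-good sequences of density zero. Bellow [2] introduced perturbation to obtain sequences that are good for $L^q$ and bad for every $L^p$ with $p<q$. Reinhold [8] obtained sequences that are bad for $L^q$ and good for every $L^p$ with $p>q$. Wierdl [10] developed the form of the method used in [6] and in Parrish's later work on $\mathbb Z^d$-actions [7]. Wedrychowicz [9] treated the scale $L\log^\beta L$.

The only proof of Theorem A that I know of is Parrish's. Its convergence half has three parts:

1. an extension of Yano's extrapolation theorem;
2. $L^p$ bounds for a square function;
3. an estimate of those bounds as $p\downarrow1$, by a case analysis on the growth of $\phi$.

Its divergence half quotes a transference lemma adapted from [10].

### What is new

In Section 2, items 1–3 are replaced by the inequality
$$
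y\le b+\frac{y\phi(y)}{\phi(b)}\qquad(y,b\ge0).
$$
Room for the new terms comes from a telescoping sum. The divergent function is written down explicitly, so no transference lemma is needed.

The same construction also gives the following sharp result, which to my knowledge is new.

**Theorem B.** *Let $\phi:[0,\infty)\to[1,\infty)$ be nondecreasing, unbounded and doubling, meaning that $\phi(2y)\le D\phi(y)$ for some constant $D$ and all $y$. Let $S$ be a universally $L\phi(L)$-good sequence of density zero. Then $S$ has a perturbation $\Delta\supset S$ that is universally $L\phi(L)$-good and is universally $\infty$-sweeping out in $\Psi(L)$ for every $\Psi$ such that*
$$
\liminf_{y\to\infty}\frac{\Psi(y)}{y\phi(y)}=0 .
$$

Theorem B is proved in Section 3 and is not needed for Theorem A. Section 4 deduces from it the other two results of [6].

**Borrowed ideas.** The scheme of adding one small block for each residue class and testing on a nearly periodic function is Wierdl's, as used in [6, 7]. Our use of towers is a special case of the usual transference argument (see [7, Section 2]). A relative of our convergence estimate, obtained from Jensen's inequality for perturbed block sequences, is [9, Theorem 3.2]. The truncation in Section 3 is the classical one from Kolmogorov's strong law.

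We quote one standard result. See [4] for invertible maps and [5, 1] for the general case.

**Rokhlin's lemma.** *In every system, for every integer $H\ge1$ and every $\varepsilon>0$, there is a measurable set $F$ such that the sets $T^{-i}F$, $0\le i<H$, are pairwise disjoint and have total measure at least $1-\varepsilon$.*

Standardness and aperiodicity are used only through this lemma.

## 2. Proof of Theorem A

For each $u\ge1$ choose a power of two $t_u$ so large that $\phi(t_u/u)\ge4^u$. Put $M_u=2^ut_u$.

### Step 1. Construction

Write $S=\{s_1<s_2<\cdots\}$. Density zero means that $s_n/n\to\infty$. Hence $(s_{2n}-s_n)/n$ is unbounded as $n$ runs over the powers of two, since otherwise telescoping would give $s_{2^i}=O(2^i)$.

List the pairs of integers $(u,a)$ with $u\ge1$ and $0\le a<M_u$ in lexicographic order, as $(u_k,a_k)_{k\ge1}$. Choose powers of two $n_1<n_2<\cdots$ with
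$$
n_k\ge t_{u_k},\qquad s_{2n_k}-s_{n_k}\ge M_{u_k}n_k .
$$
Let $P_k$ consist of the first $n_k/t_{u_k}$ integers $m>s_{n_k}$ with $m\equiv a_k\pmod{M_{u_k}}$. Then $P_k\subset(s_{n_k},s_{2n_k}]$. We call $P_k$ a *block of stage* $u_k$. Define
$$
\Delta=S\cup\bigcup_kP_k,\qquad
B_kf=\frac1{n_k}\sum_{m\in P_k}f\circ T^m,\qquad
R_Nf=\frac1{|S(N)|}\sum_{m\in\Delta(N)\setminus S}f\circ T^m .
$$

Let $f\ge0$. There are $M_u$ blocks of stage $u$, and $T$ preserves $\mu$, so
$$
B_k1=\frac1{t_{u_k}},\qquad \sum_{k:\,u_k=u}\int B_kf\,d\mu=2^u\int f\,d\mu. \tag{1}
$$

If $s_{n_k}<N\le s_{n_{k+1}}$, then $|S(N)|\ge n_k$, and only the blocks $P_1,\dots,P_k$ can meet $[1,N]$. Since $n_i/n_k\le 2^{i-k}$ for $i\le k$, we get
$$
R_Nf\le\sum_{i\le k}2^{i-k}B_if. \tag{2}
$$

For $N=s_{2n_k}$ we have $P_k\subset\Delta(N)$ and $|\Delta(N)|\le2n_k+\sum_{i\le k}n_i\le4n_k$. Therefore
$$
\sup_NA_N^\Delta f\ge\tfrac14\sup_kB_kf. \tag{3}
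$$

### Step 2. Convergence

Let $f\in L\phi(L)$, so that $g=|f|\,\phi(|f|)$ is integrable. Wherever $|f|>t_u/u$ we have $\phi(|f|)\ge4^u$. Thus $|f|\le t_u/u+4^{-u}g$ everywhere, and so
$$
B_k|f|\le\frac1{u_k}+4^{-u_k}B_kg .
$$
The last term tends to $0$ a.e., because by (1)
$$
\int\sum_k4^{-u_k}B_kg\,d\mu=\sum_u2^{-u}\int g\,d\mu<\infty .
$$
Hence $B_k|f|\to0$ a.e., and (2) gives $R_Nf\to0$ a.e.

The case $f=1$ says that $\Delta$ is a perturbation of $S$. For every $f\in L\phi(L)\subset L^1$, the averages
$$
A_N^\Delta f=\frac{A_N^Sf+R_Nf}{1+R_N1}
$$
therefore converge a.e., to the same limit as $A_N^Sf$.

### Step 3. Divergence

Fix a system. Rokhlin's lemma gives the following.

> $(*)$ For integers $M,K\ge1$ and $0<\varepsilon<1$, there are sets $C,G$ with $\mu(C)\le1/M$ and $\mu(G)\ge1-\varepsilon$ that have this property: for each $x\in G$ there is a residue class modulo $M$ such that $T^mx\in C$ for all $m\in[1,K]$ in that class.

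Indeed, take a tower of measure at least $1-\varepsilon/2$ whose height $H\ge2K/\varepsilon$ is a multiple of $M$. Let $C$ be the union of the levels $T^{-i}F$ with $M\mid i$, and let $G$ be the union of those with $i\ge K$. Each level has measure at most $1/H$, which gives both measure bounds. For $x\in T^{-i}F\subset G$, the class of $i$ works, since $T^mx\in T^{-(i-m)}F$ for $1\le m\le K$.

For each $u$, apply $(*)$ with $M=M_u$, $\varepsilon=2^{-u}$, and $K$ the largest element of the blocks of stage $u$. Call the resulting sets $C_u,G_u$, and put
$$
f=\sum_u u\,t_u\mathbf 1_{C_u},\qquad\text{so that}\qquad \int f\,d\mu\le\sum_uu2^{-u}<\infty .
$$

Every residue class modulo $M_u$ contains a block of stage $u$. So if $x\in G_u$, some block $P_k$ of stage $u$ has $T^mx\in C_u$ for all $m\in P_k$, and then $B_kf(x)\ge u$. By the Borel–Cantelli lemma, almost every $x$ lies in $G_u$ for all large $u$. By (3), $\sup_NA_N^\Delta f=\infty$ a.e. $\qquad\blacksquare$

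## 3. Proof of Theorem B

Now let $t_u$ be the least of the numbers $1,2,4,\dots$ with $\phi(t_u)\ge2^u$. The sequence $(t_u)$ is nondecreasing and tends to infinity.

Carry out Step 1 with these $t_u$ and with $M_u=2^ut_u$, taking $n_k$ so large that also $n_k\ge t_{u_k+1}$. That step used only that $S$ has density zero and that the $t_u$ are powers of two. So (1)–(3) still hold.

**Convergence.** Let $f\in L\phi(L)$ and $\varepsilon>0$. Put $f_u=|f|\,\mathbf 1_{\{|f|>\varepsilon t_u\}}$, so that
$$
B_k|f|\le\varepsilon+B_kf_{u_k}.
$$
Wherever $f_u\ne0$ we have $2^u\le\phi(|f|/\varepsilon)$. Using (1), summing a geometric series, and applying the doubling condition, we obtain
$$
\int\sum_kB_kf_{u_k}\,d\mu=\int\sum_u2^uf_u\,d\mu\le2\int|f|\,\phi(|f|/\varepsilon)\,d\mu<\infty .
$$
Thus $\limsup_kB_k|f|\le\varepsilon$ a.e. Since $\varepsilon$ is arbitrary, $B_k|f|\to0$ a.e. Exactly as in Step 2, it follows that $\Delta$ is a perturbation of $S$ and is universally $L\phi(L)$-good.

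**Divergence.** Fix a system and a function $\Psi$ as in the theorem. For each $j\ge1$ choose $y_j\ge4^jt_1$ with
$$
\Psi(y_j)\le2^{-j}(2D)^{-j-1}\,y_j\phi(y_j).
$$
Define $t$, $u$ and $M$, all depending on $j$, as follows:

* $t$ is the power of two with $2^jt\le y_j<2^{j+1}t$, so that $t\ge2^jt_1$;
* $u$ is the index with $t_u\le t<t_{u+1}$;
* $M=2^ut$.

Doubling gives $y_j\phi(y_j)\le(2D)^{j+1}t\phi(t)$, and minimality of $t_{u+1}$ gives $\phi(t)<2^{u+1}$. Hence
$$
M\ge2^j,\qquad \Psi(y_j)\le2^{1-j}M. \tag{4}
$$

Put $d=t/t_u=M/M_u$. A block $P_k$ of stage $u$ is an arithmetic progression with difference $M_u$. Its length $n_k/t_u$ is a multiple of $d$, because $t$ and $n_k$ are powers of two with $t<t_{u+1}\le n_k$. So $P_k$ is divided equally among the $d$ classes modulo $M$ that make up its class modulo $M_u$. Consequently, *every residue class modulo $M$ contains $n_k/t$ elements of some block $P_k$ of stage $u$.*

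Apply $(*)$ with this $M$, with $\varepsilon=2^{-j}$, and with $K$ the largest element of the blocks of stage $u$. Call the resulting sets $C_j,G_j$, and put
$$
f=\sup_j\,y_j\mathbf 1_{C_j}.
$$
By (4), $\sum_j\mu(C_j)<\infty$, so the supremum is finite and attained a.e. By (4) again,
$$
\int\Psi(f)\,d\mu\le\Psi(0)+\sum_j\Psi(y_j)\,\mu(C_j)\le\Psi(0)+2 .
$$

For $x\in G_j$, the italicized statement provides a $k$ with $B_kf(x)\ge y_j/t\ge2^j$. Almost every $x$ lies in $G_j$ for all large $j$. By (3), $\sup_NA_N^\Delta f=\infty$ a.e. $\qquad\blacksquare$

## 4. Consequences

**Corollary 1** ([6, Theorem 1]). *Let $1<q<\infty$, let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded, and put $\Psi(y)=y^q/\psi(y)$. Every universally $\Psi(L)$-good sequence of density zero has a perturbation that is universally $L^q$-good and universally $\infty$-sweeping out in $\Psi(L)$.*

*Proof.* Apply Theorem B with $\phi(y)=\max(1,y)^{q-1}$, for which $L\phi(L)=L^q\subset\Psi(L)$. $\ \blacksquare$

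The perturbation obtained here does not depend on $\psi$.

The next statement contains [6, Lemma 1.1]. That lemma assumes that $\phi\ll\log^j$ for every $j>0$ and that $\psi=o(\phi^{k/(k+1)})$ for some $k>0$.

**Corollary 2.** *Let $\phi,\psi:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\phi(y)=o(y)$ and $\psi(y)=o(\phi(y))$ as $y\to\infty$. Then some sequence is universally $L\phi(L)$-good and universally $\infty$-sweeping out in $L\psi(L)$.*

*Proof.* Put $\tilde\phi(y)=\inf_{z\ge1}\phi(z)\max(1,y/z)$. This function is nondecreasing, is at least $1$, and satisfies $\tilde\phi(2y)\le2\tilde\phi(y)$. Also $\tilde\phi\le\phi$ on $[1,\infty)$, so $L\phi(L)\subset L\tilde\phi(L)$.

Given $r\ge1$, choose $y\in[1,r]$ with
$$
\frac{\phi(y)}y\le2\inf_{1\le z\le r}\frac{\phi(z)}z.
$$
Considering $z\le y$ and $z>y$ separately gives $\tilde\phi(y)\ge\phi(y)/2$. Moreover $y\to\infty$ as $r\to\infty$, since $1/y\le2\phi(r)/r$. Hence $\liminf\psi/\tilde\phi=0$, and in particular $\tilde\phi$ is unbounded.

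Apply Theorem B to $\tilde\phi$ and to a universally $L^1$-good sequence of density zero, which exists by [3]. $\ \blacksquare$

**Parrish's question.** Section 5 of [6] asks whether a sequence can be good for a given Orlicz space but bad for any larger one. Let $\phi$ be as in Theorem B, so that $L\phi(L)$ is a linear space, and take $S$ from [3]. If the limit inferior in Theorem B is positive, then $\Psi(L)\subset L\phi(L)$. The single sequence $\Delta$ is therefore universally good for every Orlicz space contained in $L\phi(L)$, and universally $\infty$-sweeping out in every other Orlicz space.

This answers the question for doubling $\phi$. It covers, for example, $L^q$ with $1<q<\infty$, $L\log^\beta L$ with $\beta>0$, and $L\log\log L$. We make no claim about the question for non-doubling $\phi$.
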